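# Optimal compound Poisson and infinitely divisible approximations to the Markov binomial law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Markov binomial distribution is approximated in total variation, with no restriction on the transition probabilities or the initial distribution. The exact order of accuracy is found for the compound Poisson approximation with geometric jumps. Another compounding law is shown to give an exponentially small error, and the constant in the exponent is calculated. The first uniform Kolmogorov theorem is proved for all two-state chains, with optimal dependence on the number of summands and on the spectral gap.

## 1. Introduction

Compound Poisson (CP) laws have been used to approximate the Markov binomial (MB) distribution since the early work of Koopman and Dobrushin [7]; see [3, 4, 6, 8] and the references there. The sharpest estimates for non-stationary chains assume that the chain is unlikely to remain in state 1. Their order is also tied to a particular choice of the approximating law.

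This paper has two aims. The first is to remove the assumptions from the main theorem of Čekanavičius and Vellaisamy [6] and to find the exact order of the error. The second is to determine how much is gained when the approximating law is chosen optimally. For the upper bounds we combine Le Cam's convolution technique [9], in the form used in [3, 6], with weighted norms and with Presman's idea of an integer shift [11]. The lower bounds rest on characteristic functions.

Let $I_k$ be the unit mass at $k$, and let $I=I_0$. Products, powers and exponentials of measures are taken in the convolution sense. The total variation norm of $M$ is $\|M\|$, and its Fourier transform is $\widehat M$. The letters $C,c$ denote positive absolute constants, which may change at each occurrence unless they carry an index. The symbols $O(\cdot)$ and $\asymp$ involve only such constants, and $\Theta$ is any signed measure with $\|\Theta\|\le C$. We put
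$$d(F)=\inf\{\|F-D\|:\ D\text{ is an infinitely divisible law on }\mathbb R\}.$$

Let $\xi_0,\xi_1,\dots$ be a Markov chain on $\{0,1\}$ with $\mathrm P(\xi_0=1)=p_0\in[0,1]$ and
$$\mathrm P(\xi_i=1\mid\xi_{i-1}=1)=p=1-q,\qquad \mathrm P(\xi_i=1\mid\xi_{i-1}=0)=\bar q=1-\bar p,\qquad p,\bar q\in(0,1).$$
The MB distribution $F_n$ is the law of $S_n=\xi_1+\dots+\xi_n$. Set
$$\rho=p-\bar q,\quad \theta=q+\bar q=1-\rho,\quad \delta=1-|\rho|,\quad \alpha=\frac{\bar q}{\theta},\quad r=\frac{\bar q}{q},\quad \mu=n\bar q,\quad N=nq.$$
Thus $\rho$ is the second eigenvalue, $\delta$ is the absolute spectral gap, and $\alpha$ is the stationary probability of state 1. As in [6], let
$$G\{k\}=qp^{k-1}\ (k\ge1),\qquad Y=G-I,\qquad \gamma_1=q\alpha,\qquad \varkappa_2=p_0p(1-\alpha),\qquad \lambda=n-p_0,$$
$$H=I+\varkappa_2Y,\qquad D_1^\lambda=\exp\{\lambda\gamma_1Y\}.$$
The measure $HD_1^\lambda$ is a CP distribution; see (5.2).

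## 2. Known results

Theorem 3.1 of [6], which refines [3], states that for $p\le1/2$,
$$\|F_n-HD_1^\lambda\|\le C\bar q(p+\bar q)\min(1,\mu^{-1/2})+C\min(\bar q,n\bar q^2)+C(p+\bar q)(19/30)^n. \tag{2.1}$$
It is also shown there that the order $\bar q$ is correct when $\bar q\to0$ and $\mu\to\infty$. Accuracy $O(n^{-1})$ is reached in [6] by signed measures, for $p\le1/2$ and $\bar q\le1/30$. Translated Poisson, binomial and negative binomial approximations have accuracy $O(n^{-1/2})$ for a fixed chain [2, 5, 14].

The first uniform Kolmogorov problem asks for the order of $d(F_n)$. For the binomial law with $p=\bar q\le1/2$, Presman [11] proved
$$d(F_n)\le C\min\{np^2,\ p,\ (np)^{-2}+n^{-1}\}\le Cn^{-2/3}. \tag{2.2}$$
For the corresponding lower bounds, see Arak and Zaitsev [1]. The closest earlier work on dependent summands is that of Šliogerė and Čekanavičius [13], who proved a partial case of the uniform Kolmogorov theorem for the MB distribution. We quote their result from memory: it is the estimate $O(n^{-2/3})$ under smallness conditions on $p$ and $\bar q$.

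We know of no estimate of $d(F_n)$ that is optimal over all chains.

## 3. The main results

### 3.1. Compound Poisson approximation

Put
$$\varepsilon_n=\min(\alpha,n\bar q)\min(1,p+n\bar q)+p_0p^{n+1}.$$

**Theorem 3.1.** *For all $n,p,\bar q,p_0$, we have $\|F_n-HD_1^\lambda\|\le C\varepsilon_n$.*

For $p\le1/2$ we have $\alpha\le2\bar q$, so Theorem 3.1 contains (2.1). The error becomes much smaller if the jumps need not be geometric. Put $L=\sqrt{p/(q\bar q)}$.

**Theorem 3.2.** *There is an absolute constant $c_0\in(0,1)$ with the following property. If $\bar q\le c_0pq$, then some CP distribution $D$ on the non-negative integers satisfies*
$$\|F_n-D\|\le C\min\Big(n\bar q,\frac1{n\bar q}\Big)p^{cL}+Cp^{cn}.$$

For fixed $p$ and $n\bar q\ge1$, the order $\bar q$ in (2.1) is thus replaced by $\exp\{-c(p)/\sqrt{\bar q}\}$, and no signed measure is needed.

### 3.2. Infinitely divisible approximation

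Interchanging the states replaces $S_n$ by $n-S_n$ and preserves $\rho$ and $d(F_n)$. We may therefore assume $\bar q\le q$. Put
$$\omega_n=\min\Big\{\alpha n\bar q,\ \alpha,\ \frac1{(n\bar q)^2}+\frac1{n\delta}\Big\}.$$
For the binomial law, this is the function in (2.2).

**Theorem 3.3.** *If $c_0pq\le\bar q\le q$ and $n\delta\ge1$, then $d(F_n)\le C\omega_n$.*

The next theorem solves the uniform Kolmogorov problem for two-state chains.

**Theorem 3.4.** *For all $n\ge1$ and $0\le\varrho<1$,*
$$\sup_{|p-\bar q|=\varrho,\ 0\le p_0\le1}d(F_n)\ \asymp\ \min\Big\{1,\frac1{n(1-\varrho)}\Big\}+\min\Big\{n^{-2/3},\frac1{(n\varrho)^2}\Big\}.$$

**Corollary 3.1.** *Every MB distribution satisfies $d(F_n)\le C\{n^{-2/3}+(n\delta)^{-1}\}$.*

Weak dependence therefore helps. For $n^{-1/2}\le\varrho\le1/2$, the worst error has order $n^{-1}$, against $n^{-2/3}$ for independent summands.

### 3.3. Lower bound estimates

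**Theorem 3.5.** *There is an absolute constant $n_0$ such that $\|F_n-HD_1^\lambda\|\ge c\varepsilon_n$ for all $n\ge n_0$ and all $p,\bar q,p_0$.*

**Theorem 3.6.** *There is an absolute constant $C_0$ such that $d(F_n)\ge c\omega_n$ whenever $n\delta\ge C_0$ and either $p\le\bar q\le q$ or $\bar q=q$.*

For $n\delta\ge C_0$, Theorems 3.3 and 3.6 give the exact order of $d(F_n)$ for every chain with $\rho\le0$ and for every symmetric chain.

### 3.4. Asymptotically sharp constants

Let $j_1=3.8317\ldots$ be the first positive zero of the Bessel function $J_1$. In the regime of Dobrushin's CP limit theorem, the exponent in Theorem 3.2 can be found exactly.

**Theorem 3.7.** *Let $p\in(0,1)$ and $p_0$ be fixed, and let $\bar q\to0$, $n\bar q\to\mu_0\in(0,\infty)$. Then*
$$\ln d(F_n)\sim-\frac{j_1}{2}\sqrt{\frac{p}{q\bar q}}\,\ln\frac1p .$$
*This rate is attained by CP distributions on the non-negative integers.*

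**Remark 3.1.** We treat only the total variation norm, and the absolute constants are not evaluated. For a general individual chain with $\rho>0$, the exact order of $d(F_n)$ is not determined here.

## 4. An application

The individual risk model of [6, Section 4] consists of independent groups of risks. Group $i$ is a chain of length $n_i$ with parameters $p_i,\bar q_i$ and $p_0=0$. Let $F^{\rm ind}$ be the aggregate claim distribution, and let $F^{\rm cp}$ be its CP approximation defined there. Theorem 3.1 and the triangle inequality give
$$\|F^{\rm ind}-F^{\rm cp}\|\le C\sum_i\min\Big(\frac{\bar q_i}{q_i+\bar q_i},n_i\bar q_i\Big)\min(1,p_i+n_i\bar q_i).$$
The assumption $p_i<1/2$ is no longer required, so long runs of claims are allowed.

## 5. Auxiliary results

By Lemmas 5.1 and 5.3 of [6], for all $p\in(0,1)$, $t>0$ and $0\le a\le p$,
$$\|Y^2e^{tY}\|\le\frac3{et}, \tag{5.1}$$
$$I+aY=\exp\Big\{\sum_{k\ge1}\frac{p^k-(p')^k}{k}(I_k-I)\Big\},\qquad p'=\frac{p-a}{1-a}. \tag{5.2}$$
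We also use an inversion inequality (see [12]), which follows from the Cauchy–Schwarz inequality and Parseval's identity. If $M$ is a measure on $\mathbb Z$ with $\widehat M$ Lipschitz, $a\in\mathbb R$ and $\tau\ge1/2$, then
$$\|M\|^2\le C\tau\int_{-\pi}^{\pi}\Big(|\widehat M(t)|^2+\tau^{-2}\big|(e^{-iat}\widehat M(t))'\big|^2\Big)dt. \tag{5.3}$$

**Lemma 5.1.** *If $l\in\{1,2\}$, $t>0$ and $\|E\|\le t/50$, then*
$$\|e^{tY}(\exp\{Y^{2l}E\}-I)\|\le C\|E\|\min(1,t^{-l}).$$

*Proof.* If $\|B\|\le t/12$, then (5.1) gives
$$\|e^{tY/2+Y^2B}\|\le1+\sum_{j\ge1}\frac{\|B\|^j\|Y^2e^{tY/(2j)}\|^j}{j!}\le\sum_{j\ge0}\Big(\frac{6\|B\|}t\Big)^j\le2.$$
The measure in the lemma equals $EY^{2l}e^{tY/2}\int_0^1\exp\{tY/2+uY^{2l}E\}\,du$. It remains to apply (5.1) and $\|Y\|\le2$. ∎

Let $p_1=\mathrm P(\xi_1=1)=\bar q+p_0\rho$. Perron's formula (see [3, 6]) reads
$$\mathrm Ez^{S_n}=W_1\Lambda_1^n+W_2\Lambda_2^n,\qquad W_2=1-W_1=\frac{\Lambda_1-1-p_1(z-1)}{\Lambda_1-\Lambda_2}. \tag{5.4}$$
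Here $\Lambda_{1,2}=(\bar p+pz\pm\sqrt\Delta)/2$ are the roots of $(\Lambda-\bar p)(\Lambda-pz)=q\bar qz$, and
$$\Delta=(\bar p-pz)^2+4q\bar qz,\qquad \Lambda_1\Lambda_2=\rho z.$$
Implicit differentiation gives
$$z\frac{d}{dz}\ln\Lambda_1=\frac12+\frac{pz-\bar p}{2\sqrt\Delta},\qquad \Big(z\frac{d}{dz}\Big)^2\ln\Lambda_1=\frac{q\bar qz(\bar p+pz)}{\Delta^{3/2}}. \tag{5.5}$$
Put
$$\sigma^2=\alpha(1-\alpha)\frac{1+\rho}{1-\rho},\qquad m=n\sigma^2\theta^2=n\alpha(1-\alpha)(1-\rho^2)\le\frac{n\delta}2.$$
If $\bar q\le q$, then $\theta\asymp q$ and $m\asymp n\alpha\delta\asymp\mu(p+\bar p)$.

**Lemma 5.2.** *Let $z=e^s$. There is $c_1>0$ such that $\psi=\ln\Lambda_1$ and $w=\ln W_1$ are analytic in $|s|\le2c_1\theta$ and vanish at $0$. In this disc the following hold.*

(a) *We have $\psi'(0)=\alpha$, $\psi''(s)=\sigma^2(1+O(|s|/\theta))$, $w(s)=O(|s|/\theta)$, and*
$$|e^{-n\alpha s}W_2\Lambda_2^n|\le C|\rho|^ne^{n\delta/2}\le Ce^{-n\delta/2}.$$

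(b) *We have*
$$\psi^{(4)}(0)-\psi''(0)=6\sigma^2\theta^{-2}\big[2\rho(1-2\alpha)^2-\alpha(1-\alpha)(1+\rho^2)\big].$$

(c) *If $q\ge1/2$, then*
$$\psi=\bar q(e^s-1)+O((p+\bar q)^2),\qquad w=(p_1-\bar q)(e^s-1)+O((p+\bar q)^2).$$

*Proof.* We have $\Delta=\theta^2(1+O(|s|/\theta))$. Hence $\Lambda_1=1+O(|s|)$ and $W_2=O(|s|/\theta)$, and the statements on $\psi$ in (a) follow from (5.5). Next,
$$\Lambda_2e^{-\alpha s}=\rho\exp\{(1-2\alpha)s-(\psi-\alpha s)\}.$$
Since $|1-2\alpha|\theta=|q-\bar q|\le\delta$ and $\sigma^2\theta^2\le\delta$, the exponent has modulus at most $\delta/2$ when $c_1$ is small. This proves (a).

With $A=\bar pe^{-s/2}+pe^{s/2}$, formula (5.5) becomes $\psi''=q\bar qA(A^2-4\rho)^{-3/2}$. Here $A(0)=1+\rho$, $A'(0)=-(1-2\alpha)\theta/2$ and $A''=A/4$. Two differentiations give
$$\frac{\psi^{(4)}(0)}{\sigma^2}=\frac{3(1-2\alpha)^2(1+8\rho+\rho^2)-(1+4\rho+\rho^2)}{2\theta^2},$$
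which is equivalent to (b).

For (c), substitute $\Delta^{-1/2}=1+O(p+\bar q)$ into (5.5), and then into (5.4). ∎

We write $\Phi=n\psi+w$. Its derivatives in $|s|\le c_1\theta$ are estimated by Cauchy's inequality without further comment.

In the next three lemmas, measures on $\{0,1,\dots\}$ are identified with their generating functions. For $x\ge1$ we use the algebra norm $\|f\|_x=\sum_k|f_k|x^k$, so that $\|f\|_1=\|f\|$. Put
$$R=\frac q{1-pz}=1+pY=q+pG.$$

**Lemma 5.3.** *Let $1\le x<1/p$, and let $\zeta_x=r\|R\|_x(1+\|G\|_x)$ be at most a sufficiently small absolute constant. Then $\Lambda_1=\bar p+\bar qg$ and $\Lambda_2=pz-\bar qg$, where $g=Gh$ and $\|h-1\|_x\le C\zeta_x$. Moreover,*
$$g-1=\frac{Y}{1+rgR},\qquad W_2=\frac{r(g-1)R-p_1Y}{1+r(2g-1)R},\qquad W_1=\frac{1+p_1Y+rgR}{1+r(2g-1)R}. \tag{5.6}$$

*Proof.* The quadratic equation for $\Lambda_1$ is equivalent to $g(1+r(g-1)R)=G$. The map $h\mapsto(1+r(Gh-1)R)^{-1}$ is a contraction of the ball $\|h-1\|_x\le1$ into the ball $\|h-1\|_x\le C\zeta_x$. Its fixed point gives $g$. Rearranging the equation gives the first identity in (5.6). The other two follow from (5.4), since $\Lambda_1-\Lambda_2=(1-pz)(1+r(2g-1)R)$. ∎

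**Lemma 5.4.** *If $r$ is at most a sufficiently small absolute constant, then*
$$\ln\Lambda_1=\gamma_1Y-\bar qrY^2(1+p+q/2+pY+r\Theta), \tag{5.7}$$
$$W_1-He^{-p_0\gamma_1Y}=-rpY+r^2Y\Theta+rpY^2\Theta, \tag{5.8}$$
$$\|W_2\Lambda_2^n\|\le C(p_0p+r)(p+2\bar q)^n\le Cp_0p^{n+1}+Cr(p+r)e^{-N/4}. \tag{5.9}$$

*Proof.* Apply Lemma 5.3 with $x=1$. We have $gR-1=(g-1)R+pY=Y(1+p+pY+r\Theta)$. Therefore
$$g-1=\frac Y{1+r}-rY^2(1+p+pY+r\Theta).$$
Expanding $\ln(1+\bar q(g-1))$ gives (5.7).

Since $rR-\bar q=rp(1+Y)$, the numerator of $W_2$ is $Y(rp(1+Y)-p_0\rho+r^2\Theta)$. Its denominator is $1+r+rY\Theta$. Also $\varkappa_2=p_0p(1-r)+O(r^2)$ and $\gamma_1=\bar q+O(r^2)$. Hence
$$W_1=1+(\varkappa_2-p_0\gamma_1-rp)Y+r^2Y\Theta+rpY^2\Theta.$$
This gives (5.8) and $\|W_2\|\le C(p_0p+r)$.

Finally, $\|\Lambda_2\|\le p+2\bar q\le1-q/2$. To obtain the last inequality in (5.9), use
$$(p+2\bar q)^n\le p^n+2rN(1-q/2)^{n-1},\qquad (p+2\bar q)^n\le2(p+r)(1-q/2)^{n-1}$$
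in the terms with $p_0p$ and $r$, respectively. ∎

**Lemma 5.5.** *Let $Kq\ge4$, and let $\zeta=(K/L)^2$ be at most a sufficiently small absolute constant. Then $H_*=I+p_1Y$ is a CP distribution and*
$$W_1\Lambda_1^n=H_*\exp\Big\{\sum_{k\ge1}\nu_k(I_k-I)\Big\},\qquad \nu_k=na_k+b_k.$$
*Here $a_k$ are the Taylor coefficients of $\ln\Lambda_1$ at $z=0$, and*
$$|a_k-\bar qG\{k\}|\le C\zeta\bar qe^{k/K}G\{k\},\qquad |b_k|\le CK\bar qe^{k/K}G\{k\}.$$

*Proof.* Since $\zeta=r(Kq)^2/p$, we have $\bar q\le r\le\zeta p$. Thus $p_1\le p$, and (5.2) applies to $H_*$.

Take $x=e^{-1/K}/p\ge1$. Then $\|G\|_x\le Kq/p$, $\|R\|_x\le2Kq$ and $\zeta_x\le4\zeta$. With $p'=(p-p_1)/(1-p_1)\in[0,p]$, we have
$$R'=\frac R{H_*}=\frac{1-p'}{1-p'z},\qquad \|R'\|_x\le\|R\|_x.$$
By Lemma 5.3,
$$\Lambda_1=\bar p(1+Gf_1),\qquad \frac{W_1}{H_*}=\frac{1+Gf_2}{\bar p(1+Gf_3)},$$
where $f_1=\bar qh/\bar p$, $f_2=rhR'$ and $f_3=r(2hR-p)/\bar p$. These satisfy
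$$\|f_1-\bar q\|_x\le C\zeta\bar q,\qquad \|f_2\|_x+\|f_3\|_x\le CK\bar q,\qquad \|Gf_j\|_x\le C\zeta.$$
Hence $\ln(1+Gf_j)=G\phi_j$ with $\|\phi_j-f_j\|_x\le C\zeta\|f_j\|_x$.

For any $\phi$, the $k$th coefficient of $G\phi$ is $G\{k\}\sum_{i<k}\phi\{i\}p^{-i}$. Its modulus is at most $G\{k\}e^{k/K}\|\phi\|_x$. Apply this to $\phi_1-\bar q$ and to $\phi_2-\phi_3$. The constant term of the exponent is fixed by the value at $z=1$. ∎

Let $u=\lfloor1/q\rfloor$, and let $U$ be uniform on $\{0,\dots,u\}$. Given an absolute constant $c_3\in(0,\min(c_1,1)]$, define a measure $V$ on $\mathbb Z$ as follows. The function $\widehat V$ equals $1$ for $|t|\le c_3\theta/4$, equals $0$ for $c_3\theta/2\le|t|\le\pi$, and is linear in between.

**Lemma 5.6.** *If $\bar q\le q$ and $b>0$, then*
$$\|F_n(I-V)\|\le Ce^{-cm},\qquad \|e^{b(U-I)}(I-V)\|\le Ce^{-cb}.$$

*Proof.* We have $|\widehat U'|\le C/\theta$. On the support of $1-\widehat V$, we have $|\widehat U(t)|\le\min(e^{-c},C\theta/|t|)$. Inequality (5.3) with $\tau=1/\theta$, applied to $V$ and to $U^j(I-V)$ for $j\ge2$, gives
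$$\|U^j(I-V)\|\le Ce^{-cj},\qquad j\ge0. \tag{5.10}$$
This proves the second assertion.

For the first we use a Doeblin-type decomposition. We claim that there are integers $\ell\le Cn/m$ and $a$ such that
$$\mathrm P(S_\ell=a+k,\ \xi_\ell=0\mid\xi_0=0)\ge\frac c{u+1},\qquad 0\le k\le u. \tag{5.11}$$

If $\bar q\le1/2$, take $\ell=\lceil2/\bar q\rceil$ and $a=0$. The zero path has probability $\bar p^\ell\ge c$. For $1\le k\le u$, the paths with a single run of $k$ ones contribute
$$(\ell-k)\bar qp^{k-1}q\bar p^{\ell-k-1}\ge cq.$$

If $\bar q>1/2$, then $u=1$. Take $j=\lceil1/\bar p\rceil$, $\ell=2j$ and $a=j-1$. The alternating path has sum $j$ and probability $(q\bar q)^j\ge c$. The paths made of $j-1$ pairs $10$ and two further zeros have sum $j-1$ and total probability $\binom{j+1}2\bar p^2(q\bar q)^{j-1}\ge c$. This proves (5.11).

Let $\mathbf P$ be the $2\times2$ matrix of measures with entries $\mathrm P(S_{\ell+u}\in\cdot,\ \xi_{\ell+u}=j\mid\xi_0=i)$. Starting from 1, the chain reaches 0 by time $u$ with probability $1-p^u\ge c$. By (5.11) and the Markov property,
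$$\mathbf P=cU\mathbf A+(1-c)\mathbf B,$$
where $\mathbf A,\mathbf B$ are matrices of non-negative measures whose rows have total mass 1. Put $J=\lfloor n/(\ell+u)\rfloor\ge cm-1$. Expanding $\mathbf P^J$ gives
$$F_n=\sum_j\binom Jjc^j(1-c)^{J-j}U^jQ_j$$
with probability measures $Q_j$. Now apply (5.10). ∎

**Lemma 5.7.** *Let $F$ be a distribution on $\mathbb Z$, let $D$ be infinitely divisible, and let $\|F-D\|=\eta\le1/4$. Then $\|F-D'\|\le5\eta$ for some law*
$$D'=I_{j_0}\exp\Big\{\sum_{k\in\mathbb Z}\pi_k(I_k-I)\Big\},\qquad j_0\in\mathbb Z,\quad \pi_k\ge0,\quad \sum_k\pi_k<\infty. \tag{5.12}$$

*Proof.* We have $|\widehat D(2\pi j)|\ge1-\eta$ for all integers $j$. Hence $D$ has no Gaussian part, and its Lévy measure $\Pi$ satisfies $\int(1-\cos2\pi jx)\,\Pi(dx)\le2\eta$. Averaging over $j$ and using Fatou's lemma gives $\Pi(\mathbb R\setminus\mathbb Z)\le2\eta$. Deleting these jumps changes $D$ by at most $4\eta$. The resulting law lives on a coset of $\mathbb Z$, and this coset is $\mathbb Z$ because $5\eta<2$. ∎

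## 6. Proofs

**Proof of Theorem 3.1.** Put $M=F_n-HD_1^\lambda$.

If $N<1/2$, then $p^{n+1}\ge c$ and $\varepsilon_n\ge c(\min(1,\mu)+p_0)$. Each of the two laws has mass at most $\mu+p_0$ outside $0$, so the estimate holds. If $N\ge1/2$ and $r$ exceeds a fixed constant, then $\varepsilon_n\ge c$, and the estimate is trivial.

In the remaining case, Lemma 5.4 applies, $r\le2\mu$, and
$$\varepsilon_n\asymp r\min(1,p+\mu)+p_0p^{n+1}. \tag{6.1}$$
Write
$$M=W_1(\Lambda_1^n-D_1^n)+D_1^n(W_1-He^{-p_0\gamma_1Y})+W_2\Lambda_2^n. \tag{6.2}$$
By (5.7) and Lemma 5.1 with $t=n\gamma_1$ and $l=1$, the first term has norm at most $Cr\min(1,\mu)$. By (5.8) and (5.9), the other two contribute at most $Cr(p+r)+Cp_0p^{n+1}$. ∎

**Proof of Theorem 3.2.** Put $K=c_2\min(n,L)$. Choose $c_2$ so small that, for $Kq\ge4$, Lemma 5.5 gives
$$|\nu_k-\mu G\{k\}|\le\tfrac16\mu e^{k/K}G\{k\}. \tag{6.3}$$
Let $K_0\ge30$ be a large constant, and put $c_0=(c_2/K_0)^2$. Then $c_2Lq\ge K_0$.

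If $Kq<K_0$, then $N\le C$, and we take $D=I$. For $p\ge1/2$ we have $p^n\ge c$. For $p<1/2$ we have $n\le C$ and $\|F_n-I\|\le2(p+\mu)\le Cp\le Cp^{cn}$.

Now let $Kq\ge K_0$. By (6.3), $\nu_k\ge\mu G\{k\}/2$ for $k\le K$. We replace the remaining weights by $\mu G\{k\}$ and then restore the first three moments. Put
$$T=\sum_{k>K}(\nu_k-\mu G\{k\})(I_k-I),\qquad x=p^{-1/2}.$$
Since $e^{1/K}\le p^{-1/4}$, inequality (6.3) gives
$$\|T\|_x\le\mu\,\frac qp\sum_{k>K}p^{k/4}\le C\mu p^{K/5}.$$
We have $1/Y=-p+q/(z-1)$ and $x-1\ge q/2$. Therefore $\|(f-f(1))/Y\|_x\le4\|f\|_x$ for every $f$. Four such divisions give
$$T=t_1Y+t_2Y^2+t_3Y^3+Y^4E,\qquad |t_j|,\ \|E\|\le\tau:=C\mu p^{K/5}.$$

Put $t_4=3\tau$. For $k\ge1$,
$$\frac{Y^j\{k\}}{G\{k\}}=\sum_{i=1}^j(-1)^{j-i}\binom ji\binom{k-1}{i-1}\Big(\frac qp\Big)^{i-1}.$$
If $kq$ exceeds a large absolute constant, then $Y^4\{k\}\ge|Y^j\{k\}|$ for $j\le3$. Otherwise all four ratios are $O(p^{-3})$. Since $p^{K/5-3}\le e^{-K_0/10}$, for large $K_0$ we obtain
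$$\sum_{j=1}^4t_jY^j\{k\}\ge-C\tau p^{-3}G\{k\}\ge-\frac\mu4G\{k\},\qquad k\ge1.$$
Consequently,
$$D=H_*\exp\Big\{\sum_k\nu_k(I_k-I)-T+\sum_{j=1}^4t_jY^j\Big\}$$
is the convolution of $e^{\mu Y/4}$ with a CP distribution on the non-negative integers.

Moreover, $W_1\Lambda_1^n=D\exp\{Y^4(E-t_4I)\}$. Lemma 5.1 with $l=2$ bounds $\|W_1\Lambda_1^n-D\|$ by $Cp^{K/5}\min(\mu,\mu^{-1})$. Finally, $p+2\bar q\le p(1+2c_0q)\le p^{1/2}$, so (5.9) yields
$$\|F_n-D\|\le C\min(\mu,\mu^{-1})p^{c_2L/5}+Cp^{cn}. \tag{6.4}$$
∎

**Proof of Theorem 3.3.** The assumptions give $p\le C\alpha$ and $\alpha\le\mu$. Thus Theorem 3.1 gives $d(F_n)\le C\alpha\min(1,\mu)$.

Put $B=1+m\alpha$. We have $\alpha/m\asymp(n\delta)^{-1}$. Also $m\asymp\mu$ if $\bar q\le1/2$, and $m\asymp n\delta$ otherwise. It therefore suffices to prove $d(F_n)\le CB/m^2$. We may assume that $m$ exceeds a large constant $m_0$.

*Step 1: separation of a smoothing factor.* Let $\widetilde U(s)=\sum_ke^{sk}U\{k\}$. We find $b\asymp m$ such that $\chi=\Phi-b(\widetilde U-1)$ satisfies
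$$\chi''(0)\ge\max(4,cB\theta^{-2}),\qquad |\chi''(s)|\le CB\theta^{-2}\quad(|s|\le c_1\theta). \tag{6.5}$$

Suppose first that $\alpha\le c_4$, where $c_4$ is small. Then $p<1/2$ and $\widetilde U-1=(e^s-1)/2$. By Lemma 5.2(c),
$$\Phi=\mu_1(e^s-1)+O(B),\qquad \mu_1=(n-1)\bar q+p_1\asymp m.$$
Take $b=2(\mu_1-AB)$, with a constant $A$ so large that (6.5) holds. Choosing $c_4$ small and $m_0$ large then ensures $b\asymp m$.

If $\alpha>c_4$, then $B\asymp m$. By Lemma 5.2(a), we may take $b=cm$ with $c$ small.

*Step 2: matching three cumulants.* Let $k_j=\chi^{(j)}(0)$. By (6.5), $|k_3|\le Ck_2/\theta$. Choose an integer $l\ge2$ with $l\asymp1/\theta$ and $|k_3|+2\le l(k_2-2)$. Choose $j_0\in\mathbb Z$ and $f\in[0,4/3)$ so that
$$j_0+(1-l^{-2})f=k_1-k_3l^{-2}.$$
Put
$$\nu_\pm=\frac12\Big(\frac{k_2-f}{l^2}\pm\frac{k_3-f}{l^3}\Big)\ge0,$$
$$D=I_{j_0}\exp\{b(U-I)+f(I_1-I)+\nu_+(I_l-I)+\nu_-(I_{-l}-I)\}.$$
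The cumulant generating function $\Phi_D$ of $D$ agrees with $\Phi$ to the third order at $0$. Also $|\Phi_D''-b\widetilde U''|\le Ck_2$ for $|s|\le c_1\theta$. By (6.5) and Schwarz's lemma,
$$|\Phi(s)-\Phi_D(s)|\le CB|s/\theta|^4. \tag{6.6}$$

*Step 3: inversion.* Put $\tau=\sqrt m/\theta$ and $\Psi(s)=e^{-n\alpha s}(\mathrm Ee^{sS_n}-e^{\Phi_D(s)})$. Let $|s|\le c_3\theta$, $|\operatorname{Re}s|\le1/\tau$ and $t=\operatorname{Im}s$. If $c_3$ is small, Lemma 5.2(a), (6.6) and $B\le Cm$ show that the real parts of both $\Phi-n\alpha s$ and $\Phi_D-n\alpha s$ are at most $C-c\tau^2t^2$. Therefore
$$|\Psi(s)|\le CB|s/\theta|^4e^{-c\tau^2t^2}+Ce^{-cm}.$$
Cauchy's inequality on discs of radius $1/\tau$ gives, for $|t|\le c_3\theta/2$,
$$|\Psi(it)|+\tau^{-1}|\Psi'(it)|\le CBm^{-2}(1+\tau|t|)^4e^{-c\tau^2t^2}+Ce^{-cm}.$$
Inequality (5.3) with $a=n\alpha$ now gives $\|(F_n-D)V\|\le CB/m^2$. By Lemma 5.6, $\|(F_n-D)(I-V)\|\le Ce^{-cm}$. ∎

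**Proof of Theorem 3.5.** Let $M=F_n-HD_1^\lambda$ and $\kappa=1-HD_1^\lambda\{0\}\ge\varkappa_2$. The law $HD_1^\lambda$ is that of a random sum of variables with law $G$, whereas $S_n\le n$. Hence
$$\|M\|\ge\kappa p^n\ge(1-\alpha)p_0p^{n+1}. \tag{6.7}$$
We choose a small constant $a$, then a small $c_5$, then a large $C_1$, and put $n_0=2C_1$.

*Case 1: $N\le C_1$.* Here $p\ge1/2$ and $p^n\ge c$. Combining (6.7) with $\|M\|\ge1-F_n\{0\}-\kappa$ gives
$$C\|M\|\ge1-(1-p_1)\bar p^{\,n-1}\ge c(p_0+\min(1,\mu))\ge c\varepsilon_n.$$

*Case 2: $N>C_1$ and $r>c_5$.* Lemma 5.2(a) gives $\operatorname{Var}S_n\le n\sigma^2+C\theta^{-2}$. The variance of $D_1^\lambda$ is $v=\lambda\alpha(1+p)/q\ge cN/q^2$, while $\sigma^2\le(1-\alpha)^2\alpha(1+p)/q$. For large $C_1$ it follows that $\operatorname{Var}S_n\le(1-c)v$. At $t=y/\sqrt v$,
$$|\widehat F_n(t)|\ge1-(1-c)y^2/2,\qquad |\widehat D_1^\lambda(t)|\le\exp\{-y^2/2+Cy^4\}.$$
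Taking $y$ to be a small constant gives $\|M\|\ge c\ge c\varepsilon_n/2$.

*Case 3: $N>C_1$ and $r\le c_5$.* The values $y=\widehat Y(t)$ fill the circle $\operatorname{Re}y=-(1+p)|y|^2/2$. Choose $t$ with $|y|=a\min(1,\mu^{-1/2})$. Then $|\widehat D_1^n(t)|\ge1/2$ and $y=\pm i|y|(1+O(a))$.

By (5.7) and (5.8), the transform of the first two terms of (6.2), divided by $\widehat D_1^n(t)$, equals
$$\mu r(1+p+q/2)|y|^2(1+O(a+r))\mp irp|y|(1+O(a))+O(r^2|y|).$$
The two leading terms are real and purely imaginary, respectively. Also $r^2|y|\le\mu r|y|^2/(a\sqrt N)$. The modulus is therefore at least $cr\min(1,p+\mu)$. Using (5.9) and (6.7), we obtain
$$C\|M\|\ge cr\min(1,p+\mu)-Cr(p+r)e^{-N/4}.$$
Since $r\le\min(1,\mu)$, the last term is absorbed when $C_1$ is large. Now use (6.1) and (6.7). ∎

**Proof of Theorem 3.6.** By Lemma 5.7, it suffices to consider $D$ of the form (5.12). Put
$$\eta=\|F_n-D\|+\alpha^2e^{-n\delta/2}.$$
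Since $\omega_n\ge\alpha^2/(n\delta)$, it suffices, for large $C_0$, to prove $\eta\ge c\omega_n$. We may assume that $\eta$ is small.

Let $\beta=m\alpha\asymp n\delta\alpha^2$. If $\alpha\ge1/4$, put $\chi=\Phi-n\alpha s$. If $\alpha<1/4$, then $p\le\bar q<1/3$, and we put $\chi=\Phi-\mu_1(e^s-1)$ with $\mu_1=(n-1)\bar q+p_1$. In both cases, Lemma 5.2 gives $|\chi|\le C\beta$ in the disc and
$$\chi^{(4)}(0)-\chi''(0)\le-(3\beta-C\alpha^2)\theta^{-4}\le-c\beta\theta^{-4}. \tag{6.8}$$
It also gives $|W_2\Lambda_2^n|\le C\alpha^2e^{-n\delta/2}$ for imaginary $s$. For $\alpha<1/4$, this uses $|\rho|\le2\alpha$.

Put $t_0=a\theta\min(1,m^{-1/2})$, with a small constant $a$. For $|t|\le2t_0$ we have $|e^{\Phi(it)}|\ge1/2$. By continuity of the logarithm,
$$\ln\widehat D(t)=\Phi(it)+O(\eta).$$
Let $0<t\le t_0$. Let $P(x)=\sum_{|j|\le2}e_je^{ijx}$ have bounded coefficients, with $P(0)=P(t)=0$. Assume also that $P'(0)=0$ or $\alpha<1/4$. Taking the corresponding linear combination of the values $\ln\widehat D(jt)$ gives
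$$\sum_k\pi_kP(kt)+j_0tP'(0)=\sum_{l\ge1}\frac{\chi^{(l)}(0)P^{(l)}(0)}{l!}t^l+O(\eta). \tag{6.9}$$

*Step 1: the fourth cumulant.* Take $P(x)=(1-\cos x)(\cos t-\cos x)$. The series in (6.9) equals
$$\tfrac14t^4\big(\chi^{(4)}(0)-\chi''(0)\big)+O(\beta(t/\theta)^6)\le-c\beta(t/\theta)^4.$$
For each integer $k$, the average of $P(kt)$ over $t\in[0,t_0]$ is non-negative. Indeed, for $|k|t_0\le\pi$ the integrand is non-negative. For $|k|t_0>\pi$ it is at least $(1-\cos kt)^2-t_0^2$, and the first term has average at least $c$. Averaging (6.9), we obtain
$$\eta\ge c\beta\min(1,m^{-2})\asymp\min\{n\delta\alpha^2,(n\delta)^{-1}\}.$$
This is at least $c\omega_n$ if $\alpha\ge1/4$, or if $\mu\le1$, or if $\beta$ exceeds a fixed constant.

*Step 2: integrality of the shift.* It remains to treat $\alpha<1/4$, $\mu>1$ and small $\beta\asymp n\bar q^2$. Here $\theta\asymp1$, $t_0\asymp\mu^{-1/2}$ and $\omega_n\asymp\min(\bar q,\mu^{-2})$. Since $\rho\le0$ implies $\sigma^2-\alpha\le-\alpha^2$, Lemma 5.2(c) gives
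$$-C\beta\le\chi''(0)-\chi'(0)\le-c\beta.$$
Put
$$Q(x)=\cos\frac t2-\cos\Big(x-\frac t2\Big)=2\sin\frac x2\,\sin\frac{x-t}2.$$
For $P=Q^2$, the series in (6.9) is $O(\beta t^4)$. For $k\ne0,1$, the average of $Q(kt)^2$ over $[0,t_0]$ is at least $c\min(1,k^4t_0^4)$. Hence
$$\sum_{k\ne0,1}\pi_k\min(1,k^4t_0^4)\le C(\eta+\beta t_0^4). \tag{6.10}$$
Now take $P=Q$ and $t=t_0$ in (6.9):
$$\sum_{k\ne0,1}\pi_kQ(kt_0)-j_0t_0\sin\frac{t_0}2=\frac{t_0^2}2\big(\chi''(0)-\chi'(0)\big)+O(\eta+\beta t_0^4). \tag{6.11}$$
We have $|Q(kt_0)|\le Ct_0^{-2}\min(1,k^4t_0^4)$. So (6.10) and (6.11) give $|j_0|\le C(\eta t_0^{-4}+\beta)$. Since $\beta$ is small, either $\eta\ge ct_0^4\asymp\mu^{-2}$ or $j_0=0$.

Let $j_0=0$. The terms in (6.11) with $|k|t_0\le1$ are non-negative. By (6.10), the other terms total at least $-C(\eta+\beta t_0^4)$. Thus $c\beta t_0^2\le C(\eta+\beta t_0^4)$, with constants independent of $a$. For small $a$, this gives $\eta\ge c\beta t_0^2\asymp\bar q$. ∎

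**Proof of Theorem 3.4.** For the upper bound, assume $\bar q\le q$ and $n\delta\ge1$.

If $\bar q\le c_0pq$, then $c_2L/5\ge2$, and so
$$p^{c_2L/5}\le pe^{-c_2Lq/10}\le Cp(Lq)^{-2}=Cr.$$
Now (6.4) gives $d(F_n)\le Cr/\mu+Ce^{-cN}\le C/N\le C/(n\delta)$.

Otherwise, Theorem 3.3 gives $d(F_n)\le C/(n\delta)+C\min(\alpha,\mu^{-2})$. If $q<1/2$, then $\mu\ge cN\ge cn\delta$, and the last term is $O(1/(n\delta))$. If $q\ge1/2$, then
$$\min(\alpha,\mu^{-2})\le(\alpha/\mu)^{2/3}\le Cn^{-2/3}.$$
In this case also $|\rho|\le\max(p,\bar q)\le C\bar q$, so $\mu^{-2}\le C(n\rho)^{-2}$. This proves the upper bound.

For the lower bound, first take $p=\bar p=(1+\varrho)/2$ and $p_0=1/2$. If $n\delta\ge C_0$, Theorem 3.6 gives $d(F_n)\ge c/(n\delta)$.

If $n\delta<C_0$, then $F_n\{0\}=F_n\{n\}=p^{n-1}/2\ge c$. We claim that $d(F_n)$ is bounded below on this family. If not, a sequence of the laws of $S_n/n$ would converge weakly to a non-degenerate infinitely divisible law on $[0,1]$. No such law exists.

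The second term in the theorem matters only if $n$ is large and $\varrho\le n^{-1/2}$. In that case take $\bar q=\max(2\varrho,n^{-2/3})$ and $p=\bar q-\varrho$. Theorem 3.6 gives
$$d(F_n)\ge c\mu^{-2}\ge c\min\{n^{-2/3},(n\varrho)^{-2}\}.$$
∎

**Proof of Theorem 3.7.** In this proof, constants may depend on $p$, $\mu_0$ and the parameter $y$ below. Put $\epsilon=q\bar q/(p\bar p)\sim L^{-2}$ and $x=pz/\bar p$. By (5.5),
$$\sum_kka_kz^k=\frac12\Big[1-\Big(1+\frac{4\epsilon x}{(1-x)^2}\Big)^{-1/2}\Big].$$
The binomial series gives
$$a_k=\epsilon\Big(\frac p{\bar p}\Big)^k\sum_{j\ge0}\frac{(-\epsilon)^j}{j!\,(j+1)!}\prod_{i=1}^j(k^2-i^2).$$
Apply Lemma 5.5 with $K=c_2L$. Since $L\bar q\to0$, we obtain, uniformly for $1\le k\le4L$,
$$\frac{\nu_k}{G\{k\}}=\mu_0\,\frac{J_1(2k/L)}{k/L}+o(1). \tag{6.12}$$
(Bessel functions also occur in the occupation time densities of two-state chains; see [10].) For all $k$, we have $|\nu_k|\le Ce^{k/K}p^k$. Also $\|F_n-W_1\Lambda_1^n\|\le Cp^{n/2}$ and $n/L\to\infty$.

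Fix $0<y<j_1/2$. By (6.12), eventually $\nu_k>0$ for all $k\le yL$. The remaining weights have total absolute value $O(p^{yL})$. Deleting them gives a CP distribution on the non-negative integers at distance $O(p^{yL})$ from $F_n$.

Now fix $y$ slightly larger than $j_1/2$. Write
$$W_1\Lambda_1^n=\exp\Big\{\sum_k\nu_k^*(I_k-I)\Big\}.$$
By (5.2), $0\le\nu_k^*-\nu_k\le p^k/k$. Hence $\sum_k|\nu_k^*|\le C$, and (6.12) gives $\nu^*_{k}\le-cp^{k}$ for $k=\lceil yL\rceil$.

Let $D$ have the form (5.12), and suppose that $\eta=\|F_n-D\|+p^{n/2}$ is small. The transform of $W_1\Lambda_1^n$ is bounded away from zero. Therefore
$$ij_0t+\sum_k(\pi_k-\nu_k^*)(e^{ikt}-1)=O(\eta),\qquad 0\le t\le2\pi,$$
where $\nu_k^*=0$ for $k\le0$. Taking $t=2\pi$ gives $j_0=0$. Taking the Fourier coefficient at $k=\lceil yL\rceil$ gives $C\eta\ge\pi_k-\nu_k^*\ge cp^k$. By Lemma 5.7, $d(F_n)\ge cp^{yL}$. Letting $y\to j_1/2$ in both estimates completes the proof. ∎
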